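\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{On the Equilibrium Features and Box-Covering Laws\\ of Networks Grown from Motifs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical networks can be grown by repeatedly attaching small motifs to existing nodes. Benatti and Costa studied nine such networks numerically, reporting an equilibrium regime with parallel feature trajectories and finite fractal dimensions. We analyze this growth rigorously for all motifs with one reference node, including random mixtures of motifs and random potentialization. We obtain the almost sure asymptotics of the four features, and prove that their trajectories align with the betweenness axis. We then show that the optimal number of boxes of size $\ell$ needed to cover the $N$ nodes is $\beta(\ell)N$, with a square-root error bound that holds at every stage and scale. The density $\beta(\ell)$ is determined up to constant factors. It decays exponentially, so none of these networks has a finite box dimension. Depending on the mean number of deepest growth sites in a motif, the exponential is uncorrected, corrected by a power of $\ln\ell$, or corrected by a power of $\ell$. This yields a phase transition in the potentialization probability.
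\end{abstract}

\section{Introduction}

Many natural and artificial systems are organized in successive hierarchical levels. Networks built by repeating a small pattern provide a controlled setting for studying how topology changes from one level to the next.

Benatti and Costa~\cite{BC} considered a generator in which copies of a \emph{motif} are attached, through a reference node, to the nodes of a growing network. For nine motifs they followed the clustering coefficient, betweenness centrality, shortest path length and hierarchical degree. After a transient, the trajectories of these features became nearly parallel, with the betweenness and the path length changing most. They also fitted fractal dimensions between $2.41$ and $4.98$ after five stages, and proposed random rules and multiple motifs for future study.

Two questions follow: (a) which laws govern the equilibrium regime for an arbitrary motif or random rule, and (b) how the optimal number of boxes depends on the box size when the network is large.

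The present work answers both. For (a), Theorem~\ref{th:features} gives the asymptotics of the four features with exponentially small errors. Our main result, Theorem~\ref{th:box}, concerns (b). It shows that the fraction of boxes per node concentrates around a deterministic density of order
\[
e^{-\tilde d\ell},\qquad e^{-\tilde d\ell}(\ln \ell)^{-a},\qquad\text{or}\qquad e^{-\tilde d\ell}\,\ell^{-a'},
\]
with explicit positive exponents. A single parameter of the growth rule decides which law applies. In particular, a power law never occurs asymptotically.

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:method} defines the generator, the measurements and the dimensions. Section~\ref{sec:results} presents the results with their proofs.

\section{Related works}\label{sec:related}

The deterministic generator of~\cite{BC} iterates the rooted product of Godsil and McKay~\cite{GM}. Barri\`ere et al.~\cite{BCDF} studied this operation as the hierarchical product and computed its basic metric parameters. The deterministic formulas in Section~\ref{sec:examples} are elementary and of the same kind, and serve as illustration. Exact clustering and betweenness for another hierarchical model appear in~\cite{Noh}.

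Random attachment of motifs has been studied under the name of hooking networks~\cite{DH,BKM}, mainly with regard to degrees and distances. Ma and Wang~\cite{MW} computed Wiener indices of stochastic trees in which all nodes grow simultaneously. Our treatment of path lengths uses a martingale of R\'egnier's type~\cite{Reg} and the relation between total depth and Wiener index familiar from random trees~\cite{Nei}.

Box covering of networks was introduced by Song et al.~\cite{SHM}. Rozenfeld et al.~\cite{RHA} proposed the \emph{transfinite} dimension for networks with exponential scaling. The work closest to ours is that of Komj\'athy, Molontay and Simon~\cite{KMS}. They made this notion rigorous and studied optimal coverings of hierarchical graphs, the Song--Havlin--Makse model, spherically symmetric trees and supercritical Galton--Watson trees. We borrow their use of distant witness nodes for lower bounds. Supercritical Galton--Watson trees with bounded positive offspring belong to our class of networks, and all fall in the first of our three regimes.

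More recently, Atamanchuk et al.~\cite{ABDH} proved a law of large numbers for covering numbers at mesoscopic scales in critical finite-variance branching trees, whose scaling is polynomial. Corollary~\ref{cor:dim} is a counterpart for small-world networks that may contain cycles. Fuchs et al.~\cite{FHMN} wrote the domination number of a random tree as a sum of contributions of its subtrees. We use this idea with contributions bounded independently of the box size.

Finally, heights of growing trees are classically related to branching processes~\cite{Pit}. The extreme position of a branching random walk has an iterated-logarithm correction in a critical case, found by Bramson~\cite{Bra}, and a logarithmic one in the generic case~\cite{ABR,Mal}. We cite the latter result and prove the version of the former that we need, since displacements within a motif are dependent. To our knowledge, the two corrected box-covering laws and the transition between the regimes are new.

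\section{Methodology}\label{sec:method}

This section describes the networks and the quantities to be analyzed.

\subsection{Fractal generator}

A \emph{motif} is a finite connected simple graph $H$ with a reference node $o$ and a nonempty finite set $A$ of \emph{sites}. Each site is located at a node and marks a place of future growth. A \emph{rule} is a probability distribution on finitely many motifs.

The network $G_0$ is one node, the \emph{origin}, carrying one site. To obtain $G_{t+1}$ from $G_t$, we draw an independent motif $H_u$ for each site $u$ and identify its reference node with the node carrying $u$. The site $u$ is then replaced by the sites of $H_u$, its \emph{children}. The sites of $G_t$ form generation $t$. Two cases deserve names:
\begin{itemize}
\item The \emph{plain rule} uses one motif, with a site on every node. This is the basic generator of~\cite{BC}, whose initial stage is our $G_1$.
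\item The \emph{$p$-rule} uses that motif with probability $p\in(0,1]$, and otherwise a single node with one site. Thus each node is potentialized independently with probability $p$ at each stage.
\end{itemize}
Nodes without sites are never potentialized, and several sites on the reference node allow growth proportional to degree. A rule is \emph{simple} if no node of a motif carries more than one site.

Let $n$ be the largest possible value of $\max(|H|,|A|)$, where $|H|$ counts nodes. Let $d_x$ be the distance from $o$ to a node or site $x$ of a motif, and let $R$ be the largest possible value of $d_x$ for a site. Put
\[
m=\E|A|,\qquad Z=\#\{x\in A:d_x=R\},\qquad \mu=\E Z .
\]
We always assume $m>1$ and $R\ge1$. Then $\mu$ is positive, and so are
\[
c=\frac{\E|H|-1}{m-1},\qquad \delta=\frac1m\,\E\sum_{x\in A}d_x .
\]

Let $X_t$ and $N_t$ be the numbers of sites and nodes of $G_t$, so that $\E X_t=m^t$. Let $\mathcal F_t$ be the history up to $G_t$. For $u$ in generation $s\le t$, the \emph{branch} $G_t^u$ is the subnetwork grown from $u$. It meets the rest of $G_t$ only at the node carrying $u$, so its own distances agree with those of $G_t$. Given $\mathcal F_s$, these branches are independent copies of $G_{t-s}$.

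We write $\|\cdot\|$ for the $L^2$ norm and $O_2(a)$ for a random variable of norm $O(a)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants depending only on the rule. Suppose that variables $\xi_u$, indexed by generation $s$, are independent and centered given $\mathcal F_s$, with conditional variances at most $\sigma^2$. Then
\begin{equation}\label{eq:basic}
\Big\|\sum_u\xi_u\Big\|\le\sigma m^{s/2}.
\end{equation}

\subsection{Network measurement}

We use the four measurements of~\cite{BC}. Let $k_y$ be the degree of a node $y$ and $\Delta_y$ the number of triangles containing it. The clustering coefficient $C_t$ is the average over the nodes of $G_t$ of
\[
F_C(k,\Delta)=\frac{2\Delta}{k(k-1)},
\]
taken as zero for $k\le1$. The hierarchical degree of order two of $y$ counts the edges between nodes at distances one and two from $y$. It equals $\sum_{y'\sim y}(k_{y'}-1)-2\Delta_y$, so its average $K_t$ is also the average of
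\[
F_K(k,\Delta)=k(k-1)-2\Delta .
\]

Let $S_t$ be the sum of distances over ordered pairs of nodes. The average shortest path length is $L_t=S_t/(N_t(N_t-1))$. Let $B_t$ be the average unnormalized betweenness, counting ordered pairs and excluding endpoints. A shortest path of length $d$ has $d-1$ interior nodes, which gives the standard identity
\begin{equation}\label{eq:BL}
B_t=(N_t-1)(L_t-1).
\end{equation}

\subsection{Fractal dimension of networks}

A \emph{box of size} $\ell$ is a set of nodes with pairwise distances smaller than $\ell$. Let $N_b(G,\ell)$ be the minimum number of such boxes covering $G$. Following~\cite{KMS}, the box dimension and the transfinite dimension are
\[
d_f=\lim_{\ell\to\infty}\lim_{t\to\infty}\frac{\ln(N_t/N_b(G_t,\ell))}{\ln\ell},\qquad
\tilde d=\lim_{\ell\to\infty}\lim_{t\to\infty}\frac{\ln(N_t/N_b(G_t,\ell))}{\ell}.
\]

Every rule belongs to exactly one of three regimes.
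\begin{itemize}
\item \emph{Rigid:} $\mu>1$, or $Z=1$ almost surely. Put $v=R$.
\item \emph{Critical:} $\mu=1$ and $Z$ is not constant. Put $v=R$, and let $R-g$ be the second largest possible value of $d_x$ for a site. This value exists because $\mu<m$.
\item \emph{Subcritical:} $\mu<1$. Put $\psi(s)=\ln\E\sum_{x\in A}e^{sd_x}$, and define $\theta>0$ and $v$ by $v=\psi'(\theta)=\psi(\theta)/\theta$.
\end{itemize}
In the last case $\psi$ is strictly convex, and $s\psi'(s)-\psi(s)$ increases from $-\ln m<0$ to $-\ln\mu>0$ on $[0,\infty)$. Hence $\theta$ exists and is unique, and $0<v<R$.

\section{Results and discussion}\label{sec:results}

We begin with exactly solvable examples, then treat the feature trajectories and the box covering of general rules.

\subsection{Examples of generated networks}\label{sec:examples}

\begin{proposition}\label{pr:plain}
Consider the plain rule for a motif with $n$ nodes and $E_H$ edges. Let $k_x$ and $\Delta_x$ be measured in $H$, and put $\chi=4k_oE_H/(n-1)$. For $t\ge1$ we have $N_t=n^t$ and
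\begin{align*}
C_t&=n^{-t}F_C(tk_o,t\Delta_o)+\sum_{j=0}^{t-1}n^{-j-1}\sum_{x\ne o}F_C(k_x+jk_o,\Delta_x+j\Delta_o),\\
K_t&=\frac{nK_1+\chi}{n-1}\,(1-n^{-t})-\chi\,t\,n^{-t},\\
L_t&=L_1+2\delta\Big(\frac{t}{1-n^{-t}}-\frac{n}{n-1}\Big).
\end{align*}
Moreover, $N_b(G_t,2Rj+1)=n^{t-j}$ for $0\le j\le t$.
\end{proposition}

\begin{proof}
For each $x\neq o$, exactly $n^{t-1-j}$ copies of $x$ have received $j$ further motifs. The origin has received $t$. This gives $C_t$. Adding $k_o$ to the degrees in $G_t$, which has $E_H(n^t-1)/(n-1)$ edges, gives
\[
n^{t+1}K_{t+1}=n^tK_t+n^{t+1}K_1+\chi(n^t-1).
\]
Separating pairs in different new motifs from pairs in the same one gives
\[
S_{t+1}=n^2S_t+2\delta n^{t+2}(n^t-1)+n^tS_1 .
\]
Summing the first recursion, and the second after division by $n^{2t+2}$, yields $K_t$ and $L_t$.

A box of size $\ell$ in $G_t$, together with its new motifs, is a box of size $\ell+2R$ in $G_{t+1}$. Conversely, choose a deepest node in each new motif. Distances between distinct chosen nodes are those of $G_t$ increased by $2R$. Thus $N_b(G_{t+1},\ell+2R)=N_b(G_t,\ell)$, and we iterate from $\ell=1$.
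\end{proof}

The transient of a plain rule is therefore explicit. It consists of terms that decay like $n^{-t}$, up to a factor $t$.

\subsection{Comparison between trajectories generated by different rules}

For $F\in\{F_C,F_K\}$, let $\varphi_j(F)$ be the expected sum of $F(k_y,\Delta_y)$ over the nodes $y$ of $G_1$ other than the origin, with $k_y$ and $\Delta_y$ measured in $G_{j+1}$.

\begin{theorem}\label{th:features}
For every rule there are finite random variables $W>0$ and $\Lambda$ such that, for every $\rho\in(m^{-1/2},1)$, almost surely
\begin{align*}
N_t&=cWm^t\,(1+O(\rho^t)),\\
L_t&=2\delta t+\Lambda+O(\rho^t),\\
B_t&=cWm^t\,(2\delta t+\Lambda-1+O(\rho^t)).
\end{align*}
If the rule is simple, then also $C_t=C_\infty+O(\rho^t)$ and $K_t=K_\infty+O(\rho^t)$. These limits are deterministic and equal
\begin{equation}\label{eq:local}
\frac1c\sum_{j\ge0}m^{-j-1}\varphi_j(F)
\end{equation}
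for $F=F_C$ and $F=F_K$, respectively.
\end{theorem}

\begin{proof}
\emph{Sizes.} By~\eqref{eq:basic}, the martingale $X_t/m^t$ has increments $O_2(m^{-t/2})$. Its limit $W$ has mean one. Since extinction is impossible, $W>0$ almost surely by the Kesten--Stigum theorem~\cite{AN}. Also $N_{t+1}-N_t=c(m-1)X_t+O_2(m^{t/2})$. Therefore
\begin{equation}\label{eq:size}
X_t=Wm^t+O_2(m^{t/2}),\qquad N_t=cWm^t+O_2(m^{t/2}).
\end{equation}

\emph{Depths.} Let $D_t$ and $P_t$ be the sums of the distances from the origin to the sites and to the nodes of $G_t$. Each such distance is at most $nt$. Since $\E[D_{t+1}\mid\mathcal F_t]=mD_t+m\delta X_t$, the sequence $(D_t-\delta tX_t)/m^t$ is a martingale. Its increments are $O_2(tm^{-t/2})$ by~\eqref{eq:basic}. If $W'$ denotes its limit, then
\[
D_t=m^t(\delta tW+W')+O_2(tm^{t/2}).
\]
Again by~\eqref{eq:basic},
\[
P_{t+1}-P_t=c(m-1)D_t+X_t\,\E\sum_{x\in H}d_x+O_2(tm^{t/2}).
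\]
Summing gives, for a linear combination $W''$ of $W$ and $W'$,
\begin{equation}\label{eq:depth}
P_t=m^t(c\delta tW+W'')+O_2(tm^{t/2}).
\end{equation}

\emph{Distances.} Let $\pi_u y$ be the node of $H_u$ closest to $y$. The motif copies are glued at single nodes in a tree-like pattern, so $d(y,y')=\sum_u d(\pi_uy,\pi_uy')$. The origin projects to the reference node of every copy. For $x,x'\in H_u$ put $\gamma_u(x,x')=d_x+d_{x'}-d(x,x')$. This number lies in $[0,2n]$ and vanishes if either node is the reference node. Let $N_t(x)$ count the nodes of $G_t$ with $\pi_uy=x$. Summing over pairs gives $S_t=2N_tP_t-Q_t$, where
\[
Q_t=\sum_{s<t}\ \sum_{u\text{ in generation }s}\ \sum_{x,x'\in H_u\setminus\{o\}}\gamma_u(x,x')N_t(x)N_t(x').
\]
Put $j=t-s-1$. Given $\mathcal F_{s+1}$, each $N_t(x)-1$ here is a sum of at most $n$ independent copies of $N_j-1$. By~\eqref{eq:size}, $N_t(x)/m^j$ has bounded conditional norm and converges to a limit $W(x)$ with conditional $L^2$ error $O(m^{-j/2})$. Define $Q$ as the same sum over all $s\ge0$, with $m^{-2s-2}W(x)W(x')$ in place of $N_t(x)N_t(x')$. By Cauchy--Schwarz, $\E Q<\infty$ and
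\begin{equation}\label{eq:Q}
\E|m^{-2t}Q_t-Q|=O\Big(\sum_{s<t}m^{-s}m^{-(t-s)/2}+\sum_{s\ge t}m^{-s}\Big)=O(m^{-t/2}).
\end{equation}

\emph{Local features.} Suppose the rule is simple. For $u$ in generation $s<t$, consider the sum of $F$ over $H_u\setminus\{o\}$, measured in $G_t$. It depends only on $G_t^u$, has conditional mean $\varphi_{t-s-1}(F)$, and is $O((t-s)^2)$ because the degrees involved are at most $n(t-s)$. The origin contributes $O(t^2)$. By~\eqref{eq:basic} and~\eqref{eq:size},
\begin{equation}\label{eq:F}
\sum_{y\in G_t}F(k_y,\Delta_y)=Wm^t\sum_{j\ge0}m^{-j-1}\varphi_j(F)+O_2(t^3m^{t/2}).
\end{equation}

\emph{Conclusion.} If $\E|Y_t|=O(t^3m^{-t/2})$, then $\sum_t|Y_t|\rho^{-t}$ has finite mean, so $Y_t=O(\rho^t)$ almost surely. Apply this to the normalized errors in \eqref{eq:size}--\eqref{eq:F}, with a slightly smaller $\rho$ to absorb factors of $t$. Division by $N_t$ or $N_t(N_t-1)$ gives the claims for $C_t$, $K_t$ and $L_t$, with $\Lambda=2W''/(cW)-Q/(cW)^2$. Equation~\eqref{eq:BL} gives $B_t$.
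\end{proof}

For a simple rule, the increments of $C_t$ and $K_t$ thus tend to zero, those of $L_t$ tend to $2\delta$, and those of $B_t$ tend to $+\infty$. The unit direction of the trajectory $(C_t,B_t,L_t,K_t)$ converges almost surely to
\[
\vec V=(0,1,0,0),
\]
also after any fixed positive rescaling of the axes. This proves the parallelism observed in~\cite{BC}, and shows that the path-length component of the direction estimated there vanishes in the limit. The parallelism comes from the factor $N_t$ in~\eqref{eq:BL}. With $\ln B_t$ in place of $B_t$, the velocity tends to $(0,\ln m,2\delta,0)$, which does depend on the motif and its reference node.

\subsection{Box covering at all scales}

For integers $\ell\ge2$ define
\begin{equation}\label{eq:Phi}
\Phi(\ell)=m^{-\ell/(2v)}\times
\begin{cases}
1&\text{(rigid)},\\[2pt]
(\ln\ell)^{-(g/R)\log_2m}&\text{(critical)},\\[2pt]
\ell^{-3\ln m/(2\theta v)}&\text{(subcritical)}.
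\end{cases}
\end{equation}

\begin{theorem}\label{th:box}
For every rule there is a deterministic function $\beta$ such that
\[
\beta(\ell)\asymp\Phi(\ell)
\]
and, uniformly in $t\ge0$ and $\ell\ge2$,
\begin{equation}\label{eq:main}
\E\big[(N_b(G_t,\ell)-\beta(\ell)N_t)^2\big]=O\big(1+\beta(\ell)m^t\big).
\end{equation}
\end{theorem}

The proof uses three lemmas. The first shows that box numbers are nearly additive. The second finds how many stages a branch needs to outgrow a box. The third shows that branches of about this age dominate the count.

\begin{lemma}\label{le:glue}
Put $f(G)=N_b(G,\ell)-1$. If connected graphs $G$ and $G'$ share exactly one node, then $|f(G\cup G')-f(G)-f(G')|\le1$.
\end{lemma}

\begin{proof}
Clearly $N_b(G\cup G',\ell)\le N_b(G,\ell)+N_b(G',\ell)$. Call a node \emph{far} if its distance to the shared node is at least $\ell/2$, and take an optimal covering of $G\cup G'$. No box contains both a far node of $G$ and a far node of $G'$. The nodes of $G$ that are not far form a single box. This box and the restrictions of the boxes containing far nodes of $G$ cover $G$. The same holds for $G'$, so $N_b(G,\ell)+N_b(G',\ell)\le N_b(G\cup G',\ell)+2$.
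\end{proof}

Let $M_k$ be the largest distance from the origin to a site of generation $k$. It is the maximum of a branching random walk with displacements $(d_x)_{x\in A}$, and
\begin{equation}\label{eq:mono}
M_k\le M_{k+1}\le M_k+R .
\end{equation}
For integers $h$ put $q_k(h)=\Prob(M_k\ge h)$. Conditioning on the first motif gives
\begin{equation}\label{eq:rec}
q_{k+1}(h)=1-\E\prod_{x\in A}\big(1-q_k(h-d_x)\big).
\end{equation}
We also use that, for $p_i\in[0,1]$ with sum $s$,
\begin{equation}\label{eq:bon}
1-\prod_i(1-p_i)\ge1-e^{-s}\ge s-s^2/2 .
\end{equation}
For $\varepsilon\in(0,1)$ let $\tau(h)=\min\{k\ge0:q_k(h)>\varepsilon\}$.

\begin{lemma}\label{le:time}
For every sufficiently small fixed $\varepsilon$, as $h\to\infty$,
\[
\tau(h)=\frac hv+O(1)+
\begin{cases}
0&\text{(rigid)},\\
(g/R)\log_2\ln h&\text{(critical)},\\
\frac{3}{2\theta v}\ln h&\text{(subcritical)}.
\end{cases}
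\]
Consequently $m^{-\tau(h)}\asymp\Phi(\ell)$ whenever $\ell\ge2$ and $|h-\ell/2|\le n+1$.
\end{lemma}

\begin{proof}
Let $a_k$ be $Rk$, $Rk-g\log_2\ln k$, or $vk-\frac3{2\theta}\ln k$ in the three regimes. It suffices to find a constant $\kappa$ such that, for large $k$,
\begin{equation}\label{eq:quant}
\Prob(M_k\ge a_k-\kappa)>\varepsilon\ge\Prob(M_k\ge a_k+\kappa).
\end{equation}
Indeed, if $k$ exceeds the explicit terms in the statement by a bounded amount $b$, then $a_k=h+vb+\mathrm{const}+o(1)$. For $b$ large and positive, \eqref{eq:quant} gives $\tau(h)\le k$. For $b$ large and negative it gives $\tau(h)>k$, because $q_k(h)$ is nondecreasing in $k$.

\emph{Rigid regime.} The sites of generation $k$ at distance $Rk$ form a Galton--Watson process with offspring $Z$, which survives with positive probability. Take $\varepsilon$ below this probability and use $M_k\le Rk$.

\emph{Subcritical regime.} We use the following case of~\cite[Theorem~1.1]{Mal}. Consider a supercritical branching random walk without extinction, with bounded offspring numbers and bounded displacements $V$. If $\E\sum e^{V}=1$ and $\E\sum Ve^{V}=0$, where the sums are over the first generation, then its maximum in generation $k$, plus $\frac32\ln k$, is a tight sequence. The displacements $V=\theta d_x-\psi(\theta)$ satisfy these conditions. So $M_k-a_k$ is tight, and \eqref{eq:quant} follows.

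\emph{Critical regime, first inequality.} Fix $k$ and put $y_i=q_k(Rk-ig)$. Let $\nu>0$ be the mean number of sites of a motif with $d_x=R-g$. By~\eqref{eq:mono}, $y_i\ge q_{k+1}(R(k+1)-ig)$. In~\eqref{eq:rec} keep only the sites with $d_x\in\{R,R-g\}$. Since $\mu=1$ and $y_{i-1}\le y_i$, inequality~\eqref{eq:bon} gives
\[
y_i\ge y_i+\nu y_{i-1}-n^2y_i^2/2\qquad(i\ge1).
\]
Thus $y_i^2\ge\kappa_1y_{i-1}$ with $\kappa_1=\min(1,2\nu/n^2)$, and by induction $y_i\ge\kappa_1y_0^{2^{-i}}$. The number of sites of generation $k$ at distance $Rk$ has mean one and variance $k\operatorname{Var}Z$. Hence $y_0\ge1/(1+k\operatorname{Var}Z)\ge k^{-2}$ for large $k$. Taking $i=\lceil\log_2\ln k\rceil$, we obtain
\[
\Prob(M_k\ge a_k-g)\ge y_i\ge\kappa_1e^{-2},
\]
which exceeds every sufficiently small $\varepsilon$.

\emph{Critical regime, second inequality.} Call a step from a site to a child \emph{short} if its displacement is below $R$. Let $w_i(k)$ be the probability that some line of descent of $k$ steps from the initial site has at most $i$ short steps, and put $w_{-1}=0$. This probability is nonincreasing in $k$. Each short step loses at least $g$, so $q_k(Rk-ig)\le w_i(k)$.

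Note that $\Prob(Z\ge2)>0$ and $1-(1-w)^Z\le Zw-w^2\mathbf 1_{\{Z\ge2\}}$ for $w\in[0,1]$. Splitting according to whether the first step is short gives
\[
w_i(k+1)\le w_i(k)-\Prob(Z\ge2)\,w_i(k)^2+n\,w_{i-1}(k).
\]
Sum over $J\le k<2J$ and use monotonicity. With $\kappa_2=n/\Prob(Z\ge2)\ge1$, this yields
\[
w_i(2J)^2\le\kappa_2\big(J^{-1}+w_{i-1}(J)\big)\qquad(J\ge1).
\]
We claim that $w_i(2^{i+1}J)\le2\kappa_2J^{-2^{-i-1}}$. This is trivial for $i=-1$, and the induction step is
\[
w_i(2^{i+1}J)^2\le\kappa_2\big(J^{-1}+2\kappa_2J^{-2^{-i}}\big)\le4\kappa_2^2J^{-2^{-i}} .
\]
Now fix an integer $i_0\ge0$, and take $J=\lfloor\sqrt k\rfloor$ and $i=\lfloor\log_2\ln k\rfloor-i_0$. For large $k$ we have $2^{i+1}J\le k$ and $\ln J\ge\frac14\ln k$. Therefore
\[
\Prob\big(M_k\ge a_k+g(i_0+1)\big)\le w_i(k)\le2\kappa_2\exp(-2^{i_0-3}),
\]
which is at most $\varepsilon$ if $i_0$ is large enough.
\end{proof}

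\begin{lemma}\label{le:tail}
For every sufficiently small fixed $\varepsilon$ there are $\lambda>m$ and $r\in(0,1)$ such that, for all $k\ge0$ and all integers $h$,
\[
m^{-k}q_k(h)\le\lambda\,m^{-\tau(h)}\,r^{|k-\tau(h)|}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=q_k(h)$ and $\alpha'=q_{k+1}(h)$, and suppose $\alpha'\le\varepsilon$. By~\eqref{eq:mono} we have $\alpha\le\alpha'\le q_k(h-R)$. Also $q_k(h-d_x)\ge\alpha$ for every site $x$. With $\omega=1-n\varepsilon>0$, equations \eqref{eq:rec} and~\eqref{eq:bon} give
\[
\alpha'\ge1-\E\big[(1-\alpha)^{|A|-Z}(1-\alpha')^Z\big]\ge\omega\big((m-\mu)\alpha+\mu\alpha'\big).
\]
In particular $\alpha'\ge\omega m\alpha$. Substituting this on the right gives $\alpha'\ge\lambda\alpha$ with $\lambda=\omega(m-\mu+\mu\omega m)$. As $\varepsilon\to0$ we have $\lambda\to m+\mu(m-1)$, so $\lambda>m$ for small $\varepsilon$.

Iterating backward from $\tau(h)-1$ gives $q_k(h)\le\lambda^{k+1-\tau(h)}$ for $k<\tau(h)$. For $k\ge\tau(h)$ use $q_k(h)\le1$. The claim follows with $r=\max(m/\lambda,1/m)$.
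\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:box}]
Fix $\varepsilon$ for which Lemmas~\ref{le:time} and~\ref{le:tail} hold. All implied constants below are independent of $t$ and $\ell$.

\emph{Decomposition.} For a site $u$ of generation $t-k$, with $1\le k\le t$, put
\[
\zeta_u=f(G_t^u)-\sum_{u'\text{ child of }u}f(G_t^{u'}).
\]
Branches of sites of generation $t$ are single nodes, on which $f$ vanishes. Hence the sum of all $\zeta_u$ telescopes to $f(G_t)$.

The branch $G_t^u$ arises from $H_u$ by at most $n$ gluings, and $0\le f(H_u)<n$. Lemma~\ref{le:glue} gives $|\zeta_u|\le2n$. If $G_t^u$ has diameter below $\ell$, then so do the branches of the children, and $\zeta_u=0$. Every node of $G_k$ is within $M_k+n$ of the origin, so diameter at least $\ell$ forces $M_k\ge h$, where $h=\lfloor\ell/2\rfloor-n$.

Given $\mathcal F_{t-k}$, the $\zeta_u$ of generation $t-k$ are independent, with a common law depending only on $k$ and $\ell$. By the last paragraph, this law has second moment at most $4n^2q_k(h)$, and its mean $\bar\zeta_k$ satisfies $|\bar\zeta_k|\le2nq_k(h)$. Define
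\[
\beta(\ell)=\frac1c\sum_{k\ge1}m^{-k}\bar\zeta_k .
\]
Lemmas~\ref{le:tail} and~\ref{le:time} give $|\beta(\ell)|=O(m^{-\tau(h)})=O(\Phi(\ell))$.

\emph{Fluctuations.} We have
\begin{align*}
f(G_t)-c\beta(\ell)Wm^t={}&\sum_{k=1}^t\ \sum_{u\text{ in generation }t-k}(\zeta_u-\bar\zeta_k)\\
&+\sum_{k=1}^t\bar\zeta_k\,(X_{t-k}-Wm^{t-k})-W\sum_{k>t}m^{t-k}\bar\zeta_k .
\end{align*}
The last term is $O_2(1)$. By~\eqref{eq:basic} and~\eqref{eq:size}, the $k$th terms of the first two sums are $O_2\big((m^{t-k}q_k(h))^{1/2}\big)$. By Lemma~\ref{le:tail}, these norms add up to $O(m^{(t-\tau(h))/2})$. Moreover, \eqref{eq:size} gives $\beta(\ell)(N_t-cWm^t)=O_2(\Phi(\ell)m^{t/2})$, and $\Phi$ is bounded. Therefore
\begin{equation}\label{eq:fluct}
\|N_b(G_t,\ell)-\beta(\ell)N_t\|=O\big(1+(\Phi(\ell)m^t)^{1/2}\big).
\end{equation}

\emph{Lower bound.} Put $h'=\lceil\ell/2\rceil$ and $k=\tau(h')$, and let $t\ge k$. For each site $u$ of generation $t-k$ choose, when possible, a witness node of $G_t^u$ at distance at least $h'$ from $u$. A path between two witnesses must leave one branch and enter the other through their points of attachment. Its length is thus at least $2h'\ge\ell$, so different witnesses need different boxes. It follows that
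\[
\E N_b(G_t,\ell)\ge m^{t-k}q_k(h')>\varepsilon\,m^{t-\tau(h')}.
\]
By~\eqref{eq:fluct} and~\eqref{eq:size}, $m^{-t}\,\E N_b(G_t,\ell)\to c\beta(\ell)$. Hence $c\beta(\ell)\ge\varepsilon m^{-\tau(h')}\asymp\Phi(\ell)$. We conclude that $\beta\asymp\Phi$, and \eqref{eq:fluct} becomes~\eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:dim}
Almost surely $N_b(G_t,\ell)/N_t\to\beta(\ell)$ for every $\ell\ge2$, and
\[
d_f=\infty,\qquad \tilde d=\frac{\ln m}{2v}.
\]
Moreover, for any sequence $b_t\to\infty$, the ratio $N_b(G_t,\ell)/(\beta(\ell)N_t)$ tends to one in probability, simultaneously for all $\ell\ge2$ with $\Phi(\ell)m^t\ge b_t$.
\end{corollary}

\begin{proof}
Fix $\eta>0$. If $\Phi(\ell)m^t\ge1$, then \eqref{eq:main} and Chebyshev's inequality give
\[
\Prob\big(|N_b(G_t,\ell)-\beta(\ell)N_t|>\eta\beta(\ell)m^t\big)=O\big(\eta^{-2}/(\Phi(\ell)m^t)\big).
\]
For fixed $\ell$ this is summable in $t$, so the Borel--Cantelli lemma applies. For fixed $t$, its sum over the stated range of $\ell$ is $O(\eta^{-2}/b_t)$, because $\Phi(\ell+1)\le m^{-1/(2v)}\Phi(\ell)$. Both convergence claims follow from $N_t/m^t\to cW>0$. The dimensions follow from~\eqref{eq:Phi}.
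\end{proof}

This range of scales is complete in the following sense: when $\Phi(\ell)m^t$ stays bounded, so does the expected number of boxes, by~\eqref{eq:main}.

The dimensions in~\cite{BC} were obtained with a fuzzy estimator after five stages. They may describe those finite networks, but Corollary~\ref{cor:dim} shows that there is no finite limiting box dimension for them to approximate. For a plain rule the corresponding invariant is $\tilde d=(\ln n)/(2R)$. It depends only on the motif size and the eccentricity of the reference node.

\subsection{Influence of the potentialization and of the reference node}

\begin{corollary}\label{cor:p}
Consider the $p$-rule for a motif with $n$ nodes, of which $z$ lie at the maximal distance $R$ from the reference node.
\begin{enumerate}
\item[(i)] The limits $C_\infty$ and $K_\infty$ do not depend on $p$.
\item[(ii)] If $z\ge2$, the rule is rigid for $p>1/z$, critical with $g=1$ for $p=1/z$, and subcritical for $p<1/z$. The dimension $\tilde d$ is not analytic in $p$ at $1/z$.
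\item[(iii)] If $z=1$, the rule is subcritical for every $p<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $m=1+p(n-1)$, $c=1$ and $\mu=pz$. Expression~\eqref{eq:local} equals
\[
\frac1{n-1}\sum_{x\ne o}\E F(k_x+Ik_o,\Delta_x+I\Delta_o),
\]
where $I$ is binomial with parameters $J$ and $p$, and $\Prob(J=j)=(m-1)m^{-j-1}$. The generating function of $I$ is
\[
\E s^I=\frac{m-1}{m-(1-p+ps)}=\frac{n-1}{n-s},
\]
which proves (i). The regimes follow from $\mu=pz$. For $p\ge1/z$ we have $\tilde d=\ln(1+p(n-1))/(2R)$. For $p<1/z$ the dimension is strictly larger than this analytic expression, since $v<R$. So it cannot be analytic at $1/z$.
\end{proof}

Table~\ref{tab} shows all three laws for the path with three nodes. When the reference node is the center, $\psi(s)=\ln(1+2pe^s)$. At $p=1/8$ this gives $\theta=\ln4$ and $v=1/2$. The first three rows have the same limiting clustering and hierarchical degree, although their covering laws differ.

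\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Reference node & $p$ & Regime & Order of $\beta(\ell)$\\
\midrule
center & $1$ & rigid & $3^{-\ell/2}$\\
center & $1/2$ & critical & $2^{-\ell/2}/\ln\ell$\\
center & $1/8$ & subcritical & $(4/5)^{\ell}\,\ell^{-\frac32\log_2(5/4)}$\\
end & $1$ & rigid & $3^{-\ell/4}$\\
\bottomrule
\end{tabular}
\caption{Covering laws given by Theorem~\ref{th:box} for the three-node path.}
\label{tab}
\end{table}

\section{Concluding Remarks}

Repeated attachment of motifs produces networks whose long-term behavior can be read from a few parameters of the rule. For every simple rule, the local features converge exponentially fast, the path length grows linearly, and the betweenness grows like $tm^t$. This accounts for the transient and equilibrium regimes observed by Benatti and Costa.

The networks are transfractal rather than fractal. Their optimal box numbers concentrate at every scale where many boxes are needed, and follow one of three laws. The choice depends on whether the lines of descent that always take a deepest site can survive, are critical, or die out exponentially fast. Under random potentialization, this produces a phase transition that leaves the limiting clustering and hierarchical degree unchanged.

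We have determined $\beta(\ell)$ up to constant factors, and the finer behavior of $\beta(\ell)/\Phi(\ell)$, which may oscillate, remains to be described. Motifs with several reference nodes are also outside our results. They need not be glued at single nodes, so Lemma~\ref{le:glue} would have to be replaced.

\end{document}
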